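\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\ord}{ord}

\title{Small Kakeya sets in planes of odd order come from conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blokhuis and Mazzocca proved that a Kakeya set in $\AG(2,q)$, $q$ odd, has $q(q+1)/2+\sigma$ points with $\sigma\ge (q-1)/2$, and that equality holds only for an example built from a conic. We prove that whenever $\sigma\le cq^{3/2}$, or $\sigma\le cq^2$ if $q$ is prime, the set is obtained from that example by translating fewer than $6\sigma/q$ lines. These ranges are optimal up to the absolute constant $c$, for square $q$ and prime $q$ respectively. For large odd $q$ we deduce that the second smallest value of $\sigma$ is $q-3$, and we prove the conjecture of Balister, Bollob\'as, F\"uredi and Thompson on odd secants. We also improve the Bukh--Chao lower bound for Kakeya sets in every dimension $n\ge3$.
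\end{abstract}

\section{Introduction}

A \emph{Kakeya set} in $\AG(2,q)$ is a union $K$ of $q+1$ lines, one in each direction. Write
\[
|K|=\frac{q(q+1)}2+\sigma(K).
\]

\subsection*{Previous results}

For odd $q$, Blokhuis and Mazzocca \cite{BM} proved that $\sigma(K)\ge(q-1)/2$. Equality holds exactly when, in suitable affine coordinates, the lines are
\begin{equation}\label{eq:BM}
x=a\qquad\text{and}\qquad y=tx-t^2\quad(t\in\F_q).
\end{equation}
For even $q>8$, the three smallest sizes were classified by Blokhuis, De Boeck, Mazzocca and Storme \cite{BDMS}. For odd $q$, to our knowledge, no classification beyond the minimum was known, apart from small orders; see the account in \cite{DV}.

Dually, a Kakeya set is a special kind of set of $q+2$ points in $\PG(2,q)$. For arbitrary sets of $q+2$ points and odd $q\ge7$, Blokhuis and Bruen \cite{BB} showed that at least $\binom{q+2}2+\frac{q+2}3$ lines meet the set. Balister, Bollob\'as, F\"uredi and Thompson \cite[Conjecture 11]{BBFT} conjectured that, for odd $q$, at least $2q-2$ lines meet it in an odd number of points. Ball and Csajb\'ok \cite{BCs} proved the bound $2q-c$ for an unspecified constant $c$.

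In dimension $n$, following Dvir \cite{D} and Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, the best lower bound we know of is $(2-1/q)^{-(n-1)}q^n$, due to Bukh and Chao \cite{BCh}.

\subsection*{New results}

For $q=p^h$ with $p$ an odd prime, put
\[
Q=p^{\lceil h/2\rceil},\qquad
T(q)=\max\left\{\Big(\frac{q}{2q^{1/4}+37}\Big)^2,\ \frac{qQ}{4096}\right\}.
\]
Thus $Q=\sqrt q$ if $q$ is a square and $Q=\sqrt{pq}$ otherwise. We always have $T(q)\ge(\frac14-o(1))q^{3/2}$, and $T(q)\ge q^2/4096$ if $q$ is prime.

\begin{theorem}\label{thm:kakeya}
Let $q$ be odd and let $K$ be a Kakeya set in $\AG(2,q)$ with $\sigma=\sigma(K)\le T(q)/3$. Then, in suitable affine coordinates, its lines are obtained from \eqref{eq:BM} by translating exactly $k-1$ of the non-vertical lines, where
\begin{equation}\label{eq:k}
1\le k\le\min\Big\{\frac q3,\frac{6\sigma}q\Big\},\qquad
\frac{k(q+1)}2-k^2\ \le\ \sigma\ \le\ \frac{k(q+1)}2+\binom k2 .
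\end{equation}
\end{theorem}

For example, if $p$ is prime and $\varepsilon\le1/12288$, then every Kakeya set with at most $(\frac12+\varepsilon)p^2$ points differs from an extremal one in at most $6\varepsilon p$ lines. Section~\ref{sec:sharp} shows that the order of magnitude $qQ$ of the range is optimal when $q$ is a square, a prime, or the cube of a prime.

\begin{corollary}\label{cor:gap}
Let $q\ge16000$ be odd. The values of $\sigma(K)$ below $(3q-15)/2$ are exactly
\[
\frac{q-1}2,\quad q-3,\quad q-2,\quad q-1,
\]
together with $q$ when $q\equiv3\pmod4$. Every non-minimal set in this range is affinely equivalent to the union of the lines $x=a$, $y=b$ and $y=tx-t^2$ $(t\ne0)$, for some $a$ and some $b\ne0$. The second smallest size, $q(q+1)/2+q-3$, occurs exactly when $a\ne0$, $b$ is a square and $a^2-4b$ is a non-square.
\end{corollary}

Theorem~\ref{thm:kakeya} follows from a statement about arbitrary sets of $q+2$ lines (Theorem~\ref{thm:lines}). That statement also settles the odd secant conjecture for large $q$.

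\begin{corollary}\label{cor:odd}
Let $q\ge6000$ be odd and let $S$ be a set of $q+2$ points of $\PG(2,q)$. Then at least $2q-2$ lines meet $S$ in an odd number of points, and at least $\binom{q+2}2+\frac{q-1}2$ lines meet $S$. In each bound, equality holds if and only if $S$ is a conic together with an external point.
\end{corollary}

We have not optimised the constants, and the planar results give nothing new for small $q$. Our last result holds for every prime power, and its proof is independent of the others.

\begin{theorem}\label{thm:high}
Let $n\ge2$. If $K\subseteq\F_q^n$ contains a line in every direction, then
\[
|K|\ \ge\ \frac{q^n}{(2-1/q)^{n-1}}+\frac{q^{n-1}-1}{2^n}.
\]
\end{theorem}

This bound equals $2^{1-n}q^n\big(1+\frac{n}{2q}+O_n(q^{-2})\big)$, whereas that of \cite{BCh} has $\frac{n-1}{2q}$ in place of $\frac n{2q}$. For $n=2$ it rounds up to $q(q+1)/2$, the exact minimum for even $q$.

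\subsection*{Method}

For an arc, Segre \cite{Se} glued the squares of the tangent polynomials into one curve and applied the Hasse--Weil bound. Voloch \cite{V1,V2} used the St\"ohr--Voloch bound for conics in the last step. Our configurations are not arcs, so the tangent polynomials become rational functions, as in \cite{BCs}. We clear their poles with an auxiliary polynomial, in the spirit of \cite{PS}, and glue their squares into one rational function $G/H$ on the plane. The main new step concerns the squarefree part of $GH$. The sign in Segre's lemma forces it to be non-constant, and an intersection count shows that one of its components has too many rational points to be anything but a conic.

\section{Sets of $q+2$ lines}

In Sections 2--6, $q$ is odd. Points and forms are taken over the algebraic closure $\F$ of $\F_q$, and \emph{rational} points are those of $\PG(2,q)$. We write $I_P(A,B)$ for the intersection multiplicity at $P$. For a line $L$ through $P$, $I_P(L,A)$ is the order of vanishing of $A|_L$ at $P$, which is $\infty$ if $A|_L=0$.

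Let $\cL$ be a set of $q+2$ lines of $\PG(2,q)$, and let $m(P)$ be the number of them through $P$. Call a rational point \emph{single} if $m(P)=1$, and let $\tau$ be the number of single points. Put
\[
\sigma=\sum_{m(P)\ge3}\binom{m(P)-1}2 .
\]
Summing over rational points gives $\sum m=\sum m(m-1)=(q+2)(q+1)$. Hence $\cL$ covers exactly $\binom{q+2}2+\sigma$ rational points, and
\begin{equation}\label{eq:tau}
\tau=\sum_{m(P)\ge3}m(P)\big(m(P)-2\big),\qquad 2\sigma\le\tau\le3\sigma .
\end{equation}
If $\cL$ consists of the lines of a Kakeya set $K$ and the line at infinity, then $\sigma=\sigma(K)$.

\begin{theorem}\label{thm:lines}
If $\tau\le T(q)$, there is a nonsingular conic over $\F_q$ such that the number $k$ of lines of $\cL$ not tangent to it satisfies \eqref{eq:k}.
\end{theorem}

For a point $P$ on a line of $\cL$, put $v(P)=m(P)-2$ if $P$ is rational, and $v(P)=0$ otherwise. A non-rational point lies on at most one line of $\cL$. The first lemma is a form of Segre's lemma of tangents.

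\begin{lemma}\label{lem:segre}
There are nonzero rational functions $R_L$ on the lines $L\in\cL$ such that
\begin{enumerate}
\item[(i)] $\ord_PR_L=v(P)$ for every $P\in L$;
\item[(ii)] $R_L(P)=-R_M(P)\neq0$ whenever $P=L\cap M$ and $m(P)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an equation $\ell_L$ over $\F_q$ for each $L$, and identify it with its coefficient vector. If $X\in\ker\ell_L$, then $X^{(q)}=(X_1^q,X_2^q,X_3^q)$ also lies in $\ker\ell_L$. So the cross product can be written $X\times X^{(q)}=\omega_L(X)\,\ell_L$. If $P,u\in\F_q^3$ satisfy $P\times u=\ell_L$, then
\[
\omega_L(yP+zu)=yz^q-y^qz .
\]
Thus $\omega_L$ is a form of degree $q+1$ on $L$ with a simple zero at each rational point. The function
\[
R_L=\frac{\prod_{M\in\cL\setminus\{L\}}\ell_M}{\omega_L}
\]
on $L$ therefore satisfies (i).

For (ii), represent $P$ by a vector in $\F_q^3$, and choose $u,u'\in\F_q^3$ with $P\times u=\ell_L$ and $P\times u'=\ell_M$. Let $U$ be the product of the other $q$ linear forms. We have $\ell_M(P+zu)=z\det(P,u',u)$ and $\omega_L(P+zu)=z^q-z$. Hence $R_L(P)=-U(P)\det(P,u',u)$. In the same way $R_M(P)=-U(P)\det(P,u,u')$.
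\end{proof}

\begin{lemma}\label{lem:glue}
For each $L\in\cL$ let $\gamma_L$ be a form of degree $s$ on $L$. Suppose that $\gamma_L(P)=\gamma_M(P)$ whenever $P=L\cap M$ and $m(P)=2$. Suppose also that $\gamma_L$ vanishes to order at least $m(P)-1$ at every $P\in L$ with $m(P)\ge3$. Then there is a ternary form $G$ of degree $s$ with $G|_L=\gamma_L$ for all $L\in\cL$.
\end{lemma}

\begin{proof}
Start with $G=0$ and treat the lines one at a time. Suppose that $G$ is correct on $L_1,\dots,L_i$, and let $L$ be the next line. Let $P\in L$ lie on exactly $j\ge1$ of the earlier lines. We claim that $\gamma_L-G|_L$ vanishes to order at least $j$ at $P$.

If $m(P)=2$, this is the first hypothesis. If $m(P)\ge3$, then $j\le m(P)-1$, so $G$ vanishes to order at least $j$ along each of $j$ distinct lines through $P$. A nonzero binary form of degree less than $j$ cannot vanish in $j$ directions, so $G$ has multiplicity at least $j$ at $P$. Since $\gamma_L$ also vanishes to order at least $j$, the claim follows.

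Therefore $\gamma_L-G|_L=(\ell_{L_1}\cdots\ell_{L_i}A)|_L$ for a ternary form $A$ of degree $s-i$, with $A=0$ if $i>s$. Replace $G$ by $G+\ell_{L_1}\cdots\ell_{L_i}A$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $A,B$ be coprime forms, let $L_1,\dots,L_t$ be distinct lines through $P$, and let $b_i=\min\{I_P(L_i,A),I_P(L_i,B)\}$. Then $\sum_i b_i\le I_P(A,B)+\binom t2$.
\end{lemma}

\begin{proof}
Take affine coordinates with origin $P$, and let $u_i$ be a direction vector of $L_i$. The ring homomorphism
\[
\F[[x,y]]\longrightarrow\bigoplus_i\F[z]/(z^{b_i}),\qquad f\longmapsto\big(f(zu_i)\big)_i,
\]
kills $A$ and $B$, so its image has dimension at most $I_P(A,B)$. The map respects degrees. In degree $j$ it evaluates binary forms of degree $j$ in $n_j=\#\{i:b_i>j\}\le t$ distinct directions, so it has rank $\min\{j+1,n_j\}$. Its cokernel therefore has dimension at most $\sum_{j=0}^{t-1}(t-1-j)=\binom t2$.
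\end{proof}

\section{A curve through many single points}

Put $E=\frac{49}4\sqrt\tau$.

\begin{proposition}\label{prop:curve}
Suppose that $\sqrt\tau\le q/37$. There is an absolutely irreducible curve $\Gamma$ over $\F_q$, of some degree $d\ge2$, with the following property. At least $d(q+2-E)/2$ single points are smooth points of $\Gamma$ at which the tangent to $\Gamma$ belongs to $\cL$.
\end{proposition}

\begin{proof}
\emph{Step 1: a global rational function.}
Let $s=\lfloor2\sqrt\tau\rfloor$. Since $\binom{s+2}2>2\tau$, there is a nonzero form $H_0$ of degree $s$ such that, for each $L\in\cL$, $H_0|_L$ vanishes to order at least $2$ at every single point of $L$.

By Lemma~\ref{lem:segre}, $\gamma_L=R_L^2H_0|_L$ has no poles, so it is a form of degree $s$. These forms agree at points with $m=2$. At points with $m\ge3$ they vanish to order at least $2(m-2)\ge m-1$. Lemma~\ref{lem:glue} gives a form $G_0$ of degree $s$ with $G_0|_L=R_L^2H_0|_L$ for all $L\in\cL$.

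Call $L\in\cL$ \emph{bad} if it is a component of $H_0$, and \emph{good} otherwise. Let $\beta$ be the number of bad lines. Good lines exist because $s<q+2$, so $G_0\ne0$. Every bad line is also a component of $G_0$. Dividing by $\gcd(G_0,H_0)$, we obtain coprime forms $G,H$ of a common degree $e$ such that
\begin{equation}\label{eq:GH}
\beta+e\le2\sqrt\tau,\qquad G|_L=R_L^2H|_L\ne0\quad\text{for every good }L .
\end{equation}
Write $GH=WA^2$ with $W$ squarefree, and let $w=\deg W\le2e$. No good line is a component of $W$. On a good line $GH$ restricts to the square $(R_LH|_L)^2$, so
\begin{equation}\label{eq:even}
I_P(L,W)\text{ is even for every good $L$ and every $P\in L$.}
\end{equation}

\emph{Step 2: $w>0$.}
Suppose that $w=0$. Then $G=G_1^2$ and $H=H_1^2$, where $G_1,H_1$ are coprime of degree $e/2$. On each good line we have $G_1|_L=\delta_LR_LH_1|_L$ for a sign $\delta_L=\pm1$.

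If two good lines of the same sign meet at a point $P$ with $m(P)=2$, then Lemma~\ref{lem:segre}(ii) gives $G_1(P)=H_1(P)=0$, because $q$ is odd. By B\'ezout's theorem there are at most $e^2/4\le\tau$ such pairs. By \eqref{eq:tau}, at most $\sum_{m\ge3}\binom m2\le\tau$ pairs of lines meet at points with $m\ge3$. So at most $2\tau$ pairs of good lines have the same sign. But the number of such pairs is at least
\[
\tfrac14(q+2-\beta)(q-\beta)>\tfrac14(q-2\sqrt\tau)^2>2\tau,
\]
a contradiction.

\emph{Step 3: local estimates.}
Let $B=(G+H)^2$. It has degree $2e$ and is coprime to $GH$, hence to $W$. For a good line $L$ and $P\in L$, \eqref{eq:GH} gives $I_P(L,G)-I_P(L,H)=2v(P)$. Therefore
\[
I_P(L,W)\le I_P(L,GH)=2\min\{I_P(L,G),I_P(L,H)\}+2|v(P)|\le I_P(L,B)+2|v(P)|.
\]
By Lemma~\ref{lem:local}, any $t$ distinct good lines $L_1,\dots,L_t$ through $P$ satisfy
\begin{equation}\label{eq:t}
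\sum_{i=1}^tI_P(L_i,W)\le I_P(W,B)+\binom t2+2t|v(P)| .
\end{equation}

Let $P$ lie on $W$ and on at least one good line. Let $\mu=\mu(P)$ be its multiplicity on $W$, and put
\[
c(P)=\sum_{L\text{ good}}I_P(L,W),\qquad v_+=\max\{v,0\}.
\]

Suppose first that $\mu\ge2$. We claim that
\begin{equation}\label{eq:sing}
c(P)\le I_P(W,B)+(3v_++1)\mu .
\end{equation}
If $m(P)\le2$, apply \eqref{eq:t} to all good lines through $P$. Either $t=1$ and $|v|\le1$, or $t=2$ and $v=0$. In both cases $c(P)\le I_P(W,B)+2$, which suffices.

If $m=m(P)\ge3$, then $v=m-2\ge1$. Let $t\le\mu$ be the number of good lines in the tangent cone of $W$ at $P$. Every other good line through $P$ contributes exactly $\mu$. If $t=0$, then $c(P)\le m\mu\le3v\mu$. If $t\ge1$, then $\binom t2\le(t-1)\mu$, and \eqref{eq:t} gives
\[
c(P)\le I_P(W,B)+(t-1)\mu+2\mu v+(m-t)\mu=I_P(W,B)+(3v+1)\mu .
\]
This proves \eqref{eq:sing}.

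Suppose next that $\mu=1$. By \eqref{eq:even}, every good line through $P$ is the tangent to $W$ at $P$. So exactly one good line passes through $P$, and
\begin{equation}\label{eq:smooth}
c(P)\le I_P(W,B)+2|v(P)| .
\end{equation}

\emph{Step 4: summation.}
All sums in this step run over the points considered in Step 3. By B\'ezout's theorem,
\[
\sum c(P)=(q+2-\beta)w,\qquad \sum I_P(W,B)\le2ew .
\]
A reduced plane curve of degree $w$ satisfies $\sum\mu(\mu-1)\le w(w-1)$. Hence $\sum_{\mu\ge2}\mu\le w^2$ and $\sum_{\mu\ge2}\mu^2\le2w^2$. Also $\sum v_+^2\le\tau$ by \eqref{eq:tau}. The Cauchy--Schwarz inequality gives
\[
\sum_{\mu\ge2}(3v_++1)\mu\le3\sqrt2\,w\sqrt\tau+w^2 .
\]

Let $N_W$ be the number of points with $\mu=1$ and $v=-1$. These are single points at which $W$ is smooth and has a good line as its tangent. A point with $\mu=1$ and $v\ge1$ lies on $v+1$ bad lines, at most one of which is a component of $W$. A line that is not a component of $W$ contains at most $w$ points of $W$. Hence $\sum_{\mu=1}|v|\le N_W+\beta w$.

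Adding up \eqref{eq:sing} and \eqref{eq:smooth}, we obtain
\[
(q+2-\beta)w\le2ew+3\sqrt2\,w\sqrt\tau+w^2+2N_W+2\beta w .
\]
Now $3\beta+2e+w\le4(\beta+e)\le8\sqrt\tau$ and $8+3\sqrt2<49/4$. Therefore $N_W\ge w(q+2-E)/2$.

Each of these $N_W$ points lies on exactly one irreducible component of $W$. So some component $\Gamma$, of degree $d$, contains at least $d(q+2-E)/2$ of them. Since $E<q/3$, this number exceeds $dq/3$. The curve $\Gamma$ is not a line, since otherwise it would equal its tangent, which is a good line.

Finally, $\Gamma$ divides $G$ or $H$, so $d\le2\sqrt\tau<q/3$. Thus $\Gamma$ has more than $d^2$ rational points. These also lie on its Frobenius conjugate, so the two curves coincide by B\'ezout's theorem. Hence $\Gamma$ is defined over $\F_q$.
\end{proof}

\section{Proofs of Theorems \ref{thm:lines} and \ref{thm:kakeya}}

We use two known bounds. Let $\Gamma$ be an absolutely irreducible plane curve over $\F_q$ of degree $d\ge3$, with $N$ smooth rational points. Its geometric genus $g$ satisfies $2g-2\le d(d-3)$.

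\medskip\noindent\textbf{Hasse--Weil.} $N\le q+1+(d-1)(d-2)\sqrt q$.

\medskip\noindent\textbf{St\"ohr--Voloch} \cite[Corollary 1.9, Proposition 2.1, Theorem 2.13]{SV}. The conics cut out a linear series of dimension $5$ and degree $2d$ on the nonsingular model of $\Gamma$. Let $0=\epsilon_0<\dots<\epsilon_5\le2d$ be its orders. If $\epsilon$ is an order and $p\nmid\binom\epsilon\eta$, then $\eta$ is an order. The Frobenius orders $0=\nu_0<\dots<\nu_4$ form a subsequence of the orders, and
\[
5N\le(\nu_1+\dots+\nu_4)(2g-2)+2d(q+5).
\]

We need the following consequence:
\begin{equation}\label{eq:SV}
\text{if }2d<Q,\text{ then}\quad 5N\le14\,\frac qQ\,d(d-3)+2d(q+5).
\end{equation}
Indeed, by Lucas' theorem, lowering a base-$p$ digit of an order gives another order. So the digit sum of $\epsilon_i$ is at most $i$. Since $\epsilon_i<Q$ and $Q$ is a power of $p$, we get $\epsilon_i\le iQ/p\le iq/Q$. As $\nu_i\le\epsilon_{i+1}$, it follows that $\nu_1+\dots+\nu_4\le(2+3+4+5)q/Q$.

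\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Since $Q\le q$, the hypothesis gives $\sqrt\tau\le q/37$ and $E<q/3$. Take $\Gamma$ from Proposition~\ref{prop:curve}, and let $N$ be its number of smooth rational points. Then
\begin{equation}\label{eq:many}
\tfrac12d(q+2-E)\le\min\{N,\tau\}.
\end{equation}
We first show that $d=2$. Suppose that $d\ge3$.

\emph{Case 1: $(2q^{1/4}+37)\sqrt\tau\le q$.} Then $q-3E\ge2q^{1/4}\sqrt\tau$. Since $d\le3(d-2)$, the left side of \eqref{eq:many} is at least $q+2+\frac12(d-2)(q-3E)$. The Hasse--Weil bound gives
\[
(d-1)\sqrt q>\tfrac12(q-3E)\ge q^{1/4}\sqrt\tau .
\]
Hence $d>q^{-1/4}\sqrt\tau$. Also $\frac12(q+2-E)>q^{1/4}\sqrt\tau$. So the left side of \eqref{eq:many} exceeds $\tau$, a contradiction.

\emph{Case 2: $\tau\le qQ/4096$.} Then $E\le49q/256<0.192\,q$, and \eqref{eq:many} gives $d<2\tau/(0.8\,q)<Q/1600$. So \eqref{eq:SV} applies. Together with \eqref{eq:many} it yields
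\[
5(q+2-E)\le28\,\frac qQ(d-3)+4(q+5).
\]
As $q/Q\ge1$, this gives $q<5E+28qd/Q<0.96\,q+0.02\,q$, a contradiction.

Thus $\Gamma$ is a nonsingular conic over $\F_q$. Its tangents at distinct points are distinct, so at least $q+2-E$ lines of $\cL$ are tangent to it. Hence $k\le E<q/3$. The conic has $q+1$ rational tangents, so $k\ge1$ and exactly $k-1$ of them are missing from $\cL$.

For a non-tangent line $M\in\cL$, let $n_M$ be the number of points of $M$ lying on two tangents that belong to $\cL$. The number of points of $M$ on two rational tangents is $(q-1)/2$ if $M$ is a secant, and $(q+1)/2$ otherwise. Each missing tangent passes through at most one of these points, so
\begin{equation}\label{eq:nM}
\frac{q+1}2-k\le n_M\le\frac{q+1}2 .
\end{equation}
Consider a point on $i\le2$ tangent lines and $j$ non-tangent lines of $\cL$. If $i=2$, it contributes $j+\binom j2$ to $\sigma$. Otherwise it contributes between $0$ and $\binom j2$. Therefore
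\[
\sum_Mn_M\le\sigma\le\sum_Mn_M+\binom k2 .
\]
With \eqref{eq:nM}, this gives the bounds on $\sigma$ in \eqref{eq:k}. Since $k<q/3$, the lower bound gives $\sigma\ge kq/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kakeya}]
Let $\cL$ consist of the lines of $K$ and the line at infinity $L_\infty$. By \eqref{eq:tau}, $\tau\le T(q)$, so Theorem~\ref{thm:lines} applies.

Every rational point of $L_\infty$ has $m=2$. If $L_\infty$ were not tangent to the conic, \eqref{eq:nM} would give a point of $L_\infty$ with $m\ge3$. So the conic is a parabola, which we may take to be $x^2=4y$. Its affine tangents are the lines $y=tx-t^2$. The $k$ non-tangent lines are therefore the vertical line of $K$ and $k-1$ translates of such tangents.
\end{proof}

\section{Proofs of the corollaries}

The function $\sqrt q/(2q^{1/4}+37)$ is increasing. It exceeds $\sqrt2$ at $q=6000$ and $\sqrt{9/2}$ at $q=16000$. So $T(q)\ge2q$ for $q\ge6000$, and $T(q)\ge9q/2$ for $q\ge16000$. For such $q$, \eqref{eq:k} and concavity in $k$ show that
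\begin{equation}\label{eq:k23}
k\ge2\ \Longrightarrow\ \sigma\ge q-3,\qquad k\ge3\ \Longrightarrow\ \sigma\ge\frac{3q-15}2 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If $\sigma<(3q-15)/2$, then Theorem~\ref{thm:kakeya} applies and $k\le2$. For $k=1$ we have \eqref{eq:BM}, with $\sigma=(q-1)/2$.

Let $k=2$, and let $t_0$ be the slope of the translated line. The map $(x,y)\mapsto(x-2t_0,\,y-t_0x+t_0^2)$ preserves the parabola and lowers slopes by $t_0$. So we may assume that $t_0=0$, and the lines are then as stated.

The tangents with distinct slopes $t,u$ meet at $(t+u,tu)$. Write $[\,\cdot\,]$ for the indicator of a statement, and count $0$ as a square. Counting pairs $\{t,u\}$ of distinct nonzero slopes gives
\[
n_{\{y=b\}}=\frac{q-1}2-[b\text{ is a square}],\qquad n_{\{x=a\}}=\frac{q-1}2-[a\ne0].
\]
The point $(a,b)$ contributes one more to $\sigma$ exactly when it lies on a tangent in $\cL$, that is, when $t^2-at+b$ has a root in $\F_q$. Thus, for every $a$ and every $b\neq0$,
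\[
\sigma=q-1-[b\text{ is a square}]-[a\ne0]+[a^2-4b\text{ is a square}].
\]
This lies between $q-3$ and $q$, and it equals $q-3$ exactly in the stated case.

The value $q-3$ occurs for $b=1$ and any $a\ne0$ outside the $(q+1)/2$ values of $t+t^{-1}$. The value $q-2$ occurs for $(a,b)=(2,1)$. The value $q-1$ occurs for a non-square $b\ne-1$ and $a=1+b$. The value $q$ occurs exactly when $a=0$, $b$ is a non-square and $-b$ is a square. This is possible if and only if $q\equiv3\pmod4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Let $\cL$ be the dual of $S$. Let $o$ be the number of rational points with $m$ odd, and let $a_3$ be the number with $m=3$. We must show that $o\ge2q-2$ and $\sigma\ge(q-1)/2$, and determine the cases of equality.

Suppose that $o\le2q-2$ or $\sigma\le(q-1)/2$. Since $\tau\le o$ and $\tau\le3\sigma$, we have $\tau<2q$, and hence $\sigma<q$. Theorem~\ref{thm:lines} and \eqref{eq:k23} give $k\le2$.

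If $k=2$, then $\sigma\ge q-3$. Only the common point of the two non-tangent lines can have $m>3$, and it has $m\le4$. So $a_3\ge\sigma-3\ge q-6$, and $o\ge\tau+a_3\ge4a_3>2q-2$. This contradicts our supposition.

So $k=1$, and $\cL$ consists of all rational tangents of a conic and one more line $M$. For any such set, $\sigma=a_3=n_M$ and $o=4n_M$. Here $n_M=(q-1)/2$ if $M$ is a secant, which is dual to an external point, and $n_M=(q+1)/2$ otherwise.
\end{proof}

\section{Sharpness of the range}\label{sec:sharp}

We use a known type of example (compare \cite{Bl,LP}) and include the short calculation. Let $\F_r$ be a subfield of $\F_q$. Let $K$ be the union of a vertical line and the lines $y=tx-t^{r+1}$, $t\in\F_q$.

The lines with slopes $t$ and $t+u$ meet where $x=t^r+tu^{r-1}+u^r$. With $z=1/u$ this reads $(x-t^r)z^r-tz=1$, whose left side is $\F_r$-linear in $z$. So a point on three of the non-vertical lines lies on exactly $r+1$ of them.

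For $u\ne0$ and $\lambda\ne0,1$, the lines with slopes $t$, $t+u$, $t+\lambda u$ are concurrent if and only if
\[
t(1-\lambda^{r-1})+u(1-\lambda^r)=0.
\]
This has no solution $t$ if $\lambda\in\F_r$, and exactly one otherwise. So there are $(q-1)(q-r)$ ordered concurrent triples. Each point on $r+1$ lines accounts for $(r+1)r(r-1)$ of them, and adds $\binom r2$ to the count $q^2-\binom q2$ of covered points. The vertical line adds at most $q$ further points. Hence
\[
\sigma(K)\le\frac{(q-1)(q-r)}{2(r+1)}+q<\frac{q^2}{2r}+q .
\]
On the other hand, tangency to a given nonsingular conic is a nonzero polynomial condition on $t$ of degree at most $2r+2$. So at most $2r+2$ of the non-vertical lines are tangent to it.

If $q$ is a square or the cube of a prime, we may take $r=q/Q\le\sqrt q$. For large $q$ the conclusion of Theorem~\ref{thm:kakeya} then fails for a set with $\sigma<qQ/2+q$. If $q$ is a large prime, it fails for the lines $y=tx-t^3$, and trivially $\sigma<q^2/2=qQ/2$.

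\section{Proof of Theorem \ref{thm:high}}

Now let $q$ be any prime power. We use the method of multiplicities \cite{DKSS}. The argument of \cite{BCh} uses only the $q^{n-1}$ directions outside a hyperplane. Our gain comes from using all $\theta=(q^n-1)/(q-1)$ directions.

Consider the forms of degree $D$ in $\F_q[x_1,\dots,x_n]$. Let $h(D,r)$ be the codimension of the subspace of those having multiplicity at least $r$ at every nonzero vector of $\F_q^n$.

\begin{lemma}\label{lem:h}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] $h(D,r)\ge\min\{D,qr\}^{n-1}/(n-1)!$.
\item[(b)] If $D\ge(q+1)r+\theta$, then $h(D,r)\ge\theta r^{n-1}/(n-1)!$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, a nonzero polynomial of degree less than $qr$ cannot have multiplicity at least $r$ at every point of $\F_q^{n-1}$. Let $D'=\min\{D,qr-1\}$. Use $x_n$ to homogenise, to degree $D$, the polynomials in $x_1,\dots,x_{n-1}$ of degree at most $D'$. This shows that $h(D,r)\ge\binom{D'+n-1}{n-1}$, which implies (a).

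(b) Choose a vector $b$ in each direction. For each $b$, choose a basis $\lambda,y_1,\dots,y_{n-1}$ of the linear forms with $\lambda(b)=1$ and $y_i(b)=0$. Let $e_b$ be a product of $\theta-1$ linear forms that vanishes in every other direction and has $e_b(b)=1$. For $\alpha\in\mathbb Z_{\ge0}^{n-1}$ with $|\alpha|<r$, put
\[
F_{b,\alpha}=\lambda^{D-\theta+1-(q+1)|\alpha|}\;e_b\prod_i\big(y_i\lambda^q-y_i^q\lambda\big)^{\alpha_i}.
\]
This form has degree $D$, and it has multiplicity at least $|\alpha|+1$ at each of the other chosen vectors. On the hyperplane $\lambda=1$, its lowest-order term at $b$ is $y^\alpha$.

Given a nontrivial linear combination of these forms, choose $(b,\alpha)$ with nonzero coefficient and $|\alpha|$ minimal. The combination has multiplicity at most $|\alpha|<r$ at $b$. Hence $h(D,r)\ge\theta\binom{r+n-2}{n-1}$, which implies (b).
\end{proof}

Fix a positive integer $\mu$. Let $J$ be the ideal of polynomials with multiplicity at least $\mu$ at every point of $K$. Let $J_D$ be the space of degree-$D$ homogeneous parts of the elements of $J$ of degree at most $D$. Filtering by degree gives
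\[
|K|\binom{\mu+n-1}n\ \ge\ \dim\F_q[x_1,\dots,x_n]/J\ =\ \sum_{D\ge0}\operatorname{codim}J_D .
\]

For $0\le D<q\mu$, put $r_D=\lceil(q\mu-D)/(q-1)\rceil$. We claim that $\operatorname{codim}J_D\ge h(D,r_D)$. Let $f\in J$ have degree at most $D$, with degree-$D$ part $f_D$. Let $b\ne0$, and let $\{a+tb:t\in\F_q\}$ be a line in $K$. Consider a Hasse derivative $f^{(i)}$ of order $j<r_D$.

If $j>D$, this derivative is zero. Otherwise $f^{(i)}(a+tb)$ has degree at most $D-j$ and vanishes to order at least $\mu-j$ at each $t\in\F_q$. The condition $j<r_D$ says that $q(\mu-j)>D-j$, so this polynomial in $t$ is zero. Its coefficient of $t^{D-j}$ is $f_D^{(i)}(b)$. Thus $f_D$ has multiplicity at least $r_D$ at $b$, which proves the claim.

Now apply Lemma~\ref{lem:h}, divide by $\mu^n/n!$, and let $\mu\to\infty$. With $D=u\mu$ we have $r_D=\mu\rho(u)+O(1)$, where $\rho(u)=(q-u)/(q-1)$. Part (b) applies in the limit when $u>(q+1)\rho(u)$, that is, when $u>(q+1)/2$. In this range $\min\{u,q\rho(u)\}=q\rho(u)$. The Riemann sums therefore give
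\[
|K|\ \ge\ n\int_0^q\min\{u,q\rho(u)\}^{n-1}\,du\ +\ n(\theta-q^{n-1})\int_{(q+1)/2}^q\rho(u)^{n-1}\,du .
\]
The function $\min\{u,q\rho(u)\}$ rises linearly from $0$ to $q^2/(2q-1)$ and then falls linearly to $0$. So the first term equals
\[
q\Big(\frac{q^2}{2q-1}\Big)^{n-1}=\frac{q^n}{(2-1/q)^{n-1}}.
\]
Since $\rho((q+1)/2)=1/2$, the second term equals $(\theta-q^{n-1})(q-1)2^{-n}=(q^{n-1}-1)/2^n$. This proves Theorem~\ref{thm:high}.\qed

\end{document}
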